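\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\dd}{\textup{d}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\target{\textup{target}}
\def\PP{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Competition of many searchers at finite speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fastest of $N\gg1$ diffusing searchers finds a target in mean time $L^2/(4D\ln N)$, where $L$ is the length of the shortest path around any obstacles. This universal formula must eventually fail for searchers of finite speed $v$, and its replacement has been found only in geometries where a searcher can run straight to the target. We determine the replacement for run and tumble searchers in an arbitrary smooth bounded domain. First, in two and three dimensions, we prove a formula for all moments of fastest first passage times that is uniform in the tumbling rate. It agrees with the diffusion formula if and only if $\ln N\ll vL/D$. Second, in every dimension $d\ge2$, we find how fast the minimal time $L/v$ is approached when the shortest path is curved. The approach is logarithmic, in contrast to the exponential convergence known for straight paths. At a fixed tumbling rate, the mean delay is asymptotic to $(d^2K^3/12v)(\ln\ln N/\ln N)^2$, where $K$ is the least integral of curvature to the power $2/3$ along a shortest path.
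\end{abstract}

\section{Introduction}

A process that is triggered when one molecule or cell reaches a target is often served by a large population of such ``searchers,'' and the first arrival then sets its timescale. If $X(t)$ is the position of one searcher, its first passage time (FPT) is
\begin{align*}
\tau:=\inf\{t\ge0:X(t)\in U_\target\}.
\end{align*}
Given $N$ independent copies of $\tau$, we write $T_{k,N}$ for the $k$th smallest and $T_N:=T_{1,N}$ for the fastest FPT.

For searchers with diffusivity $D$, the central result reviewed in \cite{review} is the universal formula
\begin{align}\label{eq:diff}
\E[(T_{k,N})^m]\sim\Big(\frac{L^2}{4D\ln N}\Big)^m\quad\text{as }N\to\infty,
\end{align}
where $f\sim g$ means $f/g\to1$ and $L$ is the length of the shortest path to the target that avoids all obstacles. It goes back to \cite{weiss} in one dimension and was proved in general geometries in \cite{uni}. The review closes by observing that \eqref{eq:diff} cannot hold indefinitely for real searchers, since a maximal speed $v$ forces $T_N\ge L/v$.

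Finite speed has so far been analyzed in simple geometries. Lawley \cite{pdmp} proved that $T_N$ converges exponentially fast to $L/v$ for run and tumble searchers escaping an interval, a disk, or a ball. His general theory assumes a power law, possibly with an atom or a logarithmic factor, for the distribution of $\tau$ near $L/v$. Grebenkov, Metzler, and Oshanin \cite{gmo} used the exact solution on the half-line to locate the onset of this exponential regime and to approximate $\E[T_N]$ before it. One-dimensional anomalous diffusions of bounded speed are treated in \cite{gmo,anom}. In all of these examples, a searcher can attain the minimal time in a single straight run.

In this paper, we consider run and tumble searchers in any smooth bounded domain with reflecting obstacles, and we prove two results. Theorem~\ref{thm:cross} replaces \eqref{eq:diff}, in two and three dimensions, by a formula that holds uniformly from the diffusive to the ballistic regime. For example, in the plane,
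\begin{align}\label{eq:plane}
\E[T_N]\sim
\begin{cases}
\dfrac{L^2}{4D\ln N}+\dfrac{D\ln N}{v^2} & \text{if }\ln N\le \dfrac{vL}{2D},\\[2ex]
L/v & \text{otherwise}.
\end{cases}
\end{align}
Theorem~\ref{thm:delay} determines the delay $T_N-L/v$ in the ballistic regime. If every shortest path bends around an obstacle, then at a fixed tumbling rate in dimension $d\ge2$,
\begin{align}\label{eq:fixed}
\E[T_N]-\frac Lv\sim\frac{d^2K^3}{12v}\Big(\frac{\ln\ln N}{\ln N}\Big)^2,
\qquad K:=\inf_\gamma\int_0^L|\gamma''(s)|^{2/3}\,\dd s,
\end{align}
where the infimum is over shortest paths $\gamma$, parametrized by arclength. Thus a single smooth obstacle turns exponential convergence into logarithmic convergence. Neither result assumes convexity of the obstacles or uniqueness or nondegeneracy of the shortest path.

We describe the search process in section~\ref{sec:model}, the crossover from diffusion in section~\ref{sec:cross}, and the ballistic regime in section~\ref{sec:delay}. Section~\ref{sec:discussion} lists some remaining problems. The longer proofs are in the appendices.

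\section{Run and tumble search}\label{sec:model}

\subsection{An introductory example: a circular obstacle}\label{sec:example}

The following heuristic explains \eqref{eq:fixed} and is not used in the proofs. Suppose the shortest path wraps an angle $\varphi$ around a circular obstacle of radius $R$. A searcher moves along a polygon, and the best polygon with $M$ corners is circumscribed about the arc. Its excess length is
\begin{align*}
R\Big(2M\tan\frac{\varphi}{2M}-\varphi\Big)\sim\frac{R\varphi^3}{12M^2}=\frac{K^3}{12M^2}.
\end{align*}
Let $\Lambda$ be the mean number of tumbles in time $L/v$. Each corner requires a tumble in a time window of relative size $1/M$, into a cone of directions of opening $1/M$. This has probability of order $\Lambda M^{-d}$. Avoiding all other tumbles has probability about $e^{-\Lambda}$. The fastest searcher can therefore afford $M$ corners if $Ne^{-\Lambda}(\Lambda M^{-d})^M\approx1$. For fixed $\Lambda$, this gives $M\approx\ln N/(d\ln\ln N)$ and hence \eqref{eq:fixed}.

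\subsection{General setup}

Let $U\subset\R^d$, $d\ge2$, be a bounded connected open set with smooth boundary $\partial U$ (the ``wall'') and inward unit normal $\nu$. The holes of $U$ are the obstacles. Searchers start at $x_0\in U$, and the target is a nonempty compact subset of $\overline U\setminus\{x_0\}$. We assume that the target is thick in the following sense, where $B(z,r)$ denotes a ball.
\begin{itemize}
\item[(T)] There is $c_0\in(0,1)$ such that for each $z\in U_\target$ and all small $r>0$, some $z'$ with $|z'-z|\le r$ satisfies either $B(z',c_0r)\subset U_\target$, or $z'\in\partial U$ and $B(z',c_0r)\cap\partial U\subset U_\target$.
\end{itemize}
Any finite union of Lipschitz bodies in $U$ and Lipschitz windows in the wall satisfies (T). Let $L>0$ be the length of a shortest path in $\overline U$ from $x_0$ to the target.

A searcher moves at speed $v$ in a direction $\omega(t)$. At time zero, and at the times of a Poisson process of rate $\lambda$, it tumbles, meaning that it draws a new direction uniformly from the unit sphere. Between tumbles it runs in straight lines and reflects specularly from the wall. To include grazing trajectories, we define a run as a solution of
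\begin{align}\label{eq:run}
\dot X=v\omega,\qquad X\in\overline U,\qquad|\omega|=1,\qquad\dd\omega=\nu(X)\,\dd\sigma.
\end{align}
Here $\omega$ has bounded variation, its left limit at the start of the run is the drawn direction, and $\sigma$ is a nonnegative measure carried by the times at which $X\in\partial U$. Atoms of $\sigma$ are ordinary reflections. Solutions of \eqref{eq:run} exist for all initial data \cite{bp}. Where they are not unique, any measurable choice may be made, since we use only \eqref{eq:run}.

The diffusivity and the dimensionless tumbling rate are
\begin{align*}
D:=\frac{v^2}{d\lambda},\qquad\Lambda:=\frac{\lambda L}{v}.
\end{align*}
Throughout, the geometry is fixed, while $v$ and $\lambda$ may depend on $N$ in any way such that $\Lambda\ge\Lambda_0$ for a fixed $\Lambda_0>0$. Our limits are therefore uniform in $v$ and $\lambda$.

\section{The crossover from diffusion}\label{sec:cross}

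\subsection{A universal moment formula at finite speed}

For $q>0$, let
\begin{align*}
h(q):=\sqrt{1+q^2}-1\quad\text{if }d=2,\qquad h(q):=q\coth q-1\quad\text{if }d=3.
\end{align*}
This is the large deviation Hamiltonian of a searcher in free space \cite{bc,caillerie}. It satisfies
\begin{align}\label{eq:disp}
\int\frac{\dd\theta}{1+h(q)-q\theta_1}=1,
\end{align}
where $\dd\theta$ is the uniform probability measure on the unit sphere. Define
\begin{align*}
\rho:=\frac{\ln N}{\Lambda}=\frac{dD\ln N}{vL},\qquad
\Theta(\rho):=\sup_{q>0}\frac{q-\rho}{h(q)}.
\end{align*}
The function $\Theta$ is continuous and nonincreasing, with $\Theta(\rho)\sim d/(4\rho)$ as $\rho\to0$ and $\Theta(\rho)=1$ for $\rho\ge1$ (see Appendix~\ref{app:cross}).

\begin{theorem}\label{thm:cross}
Let $d\in\{2,3\}$. For any $m\ge1$ and $k\ge1$, uniformly in $\Lambda\ge\Lambda_0$,
\begin{align*}
\E[(T_{k,N})^m]\sim\Big(\frac Lv\,\Theta(\rho)\Big)^m\quad\text{as }N\to\infty.
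\end{align*}
\end{theorem}

As in \eqref{eq:diff}, the geometry enters only through $L$. If $d=2$, then $\Theta(\rho)=(\rho+1/\rho)/2$ for $\rho\le1$, which gives \eqref{eq:plane}. An approximation on the half-line in \cite{gmo} likewise has a $1/\ln N$ term and a $\ln N$ term. The proof uses the standard tools of perturbed test functions \cite{evans} and exponential tilting, arranged so that the estimates survive reflections and are uniform in $\Lambda$.

\subsection{When is the diffusion formula valid?}

\begin{corollary}
Let $d\in\{2,3\}$. The run and tumble searchers satisfy \eqref{eq:diff} if and only if $D\ln N/(vL)\to0$.
\end{corollary}

\begin{proof}
The ratio of $(L/v)\Theta(\rho)$ to $L^2/(4D\ln N)$ is $4\rho\Theta(\rho)/d$. This is continuous, tends to $1$ as $\rho\to0$, and diverges as $\rho\to\infty$. It exceeds $1$ for every $\rho>0$, because $h(q)<q^2/d$ gives $\Theta(\rho)\ge\rho/h(2\rho)>d/(4\rho)$.
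\end{proof}

\section{The ballistic regime}\label{sec:delay}

For $\ln N\ge\Lambda$, Theorem~\ref{thm:cross} says only that $T_N$ is close to $L/v$. We now compute the difference, in any dimension $d\ge2$.

Shortest paths have bounded curvature (see Appendix~\ref{app:prelim}), so the constant $K$ in \eqref{eq:fixed} is finite. Moreover, $K=0$ if and only if some shortest path is a straight segment. Indeed, if $K=0$, then the total curvature of a minimizing sequence vanishes, and a subsequence converges to a straight shortest path.

\subsection{Single FPTs}

The following theorem describes the distribution of $\tau$ near its minimal value. Set $K_*:=(K^3/(12L))^{1/2}$.

\begin{theorem}\label{thm:single}
Let $d\ge2$ and fix $C_0>0$. As $n\to\infty$, uniformly in $\Lambda_0\le\Lambda\le C_0\,n\ln n$,
\begin{align*}
-\ln\P\Big(\tau\le\frac Lv\big(1+n^{-2}\big)\Big)
=\Lambda+K_*\,n\ln\frac{n^d}{\Lambda}+o(n\ln n).
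\end{align*}
\end{theorem}

If $K>0$, this probability decays faster than any power of $n$. The power law assumed in \cite{pdmp} therefore fails whenever every shortest path is curved.

\subsection{Fastest FPTs}

\begin{theorem}\label{thm:delay}
Let $d\ge2$, fix $\eps_0>0$, and define
\begin{align*}
M_N:=\frac{\ln N-\Lambda}{d\ln\ln N-\ln\Lambda}.
\end{align*}
For any $m\ge1$ and $k\ge1$, uniformly in $\Lambda_0\le\Lambda\le(1-\eps_0)\ln N$,
\begin{align*}
\E\Big[\Big(vM_N^2\big(T_{k,N}-L/v\big)\Big)^m\Big]\to\Big(\frac{K^3}{12}\Big)^m\quad\text{as }N\to\infty.
\end{align*}
\end{theorem}

\begin{proof}
Choose units with $L=v=1$. Note that $M_N$ is of order $\ln N/\ln\ln N$. For fixed $x>0$ and $n=xM_N$, it follows that $n\ln n$ is of order $\ln N$ and that $\ln(n^d/\Lambda)\sim d\ln\ln N-\ln\Lambda$. Theorem~\ref{thm:single} gives
\begin{align*}
\P\big(\tau-1\le(xM_N)^{-2}\big)=N^{-1}\exp\big[(1-K_*x)(\ln N-\Lambda)+o(\ln N)\big],
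\end{align*}
where $\ln N-\Lambda\ge\eps_0\ln N$. If $K>0$, apply Lemmas~\ref{lem:mean} and \ref{lem:moments} below with $Z=\tau-1$ and $z_N=K_*^2/M_N^2$. If $K=0$, apply the upper bound in Lemma~\ref{lem:moments} with $z_N=a/M_N^2$ and let $a\to0$.
\end{proof}

Theorem~\ref{thm:delay} has three features worth noting. First, for fixed $\Lambda$ it gives \eqref{eq:fixed}, which involves neither the tumbling rate nor the sizes of the target and the domain.

Second, the delay depends on the geometry only through $K$. If several routes have the same length $L$, the delay is set by the smallest value of $\int|\gamma''|^{2/3}$ among them.

Third, this integral is familiar elsewhere. It governs the best approximation of the perimeter of a plane convex curve by polygons \cite{mv}, and the spacing of the vertices in Appendix~\ref{app:lower} is taken from that theory. It also appears in short-time heat kernel asymptotics along a concave boundary \cite{hsu}. The main difficulty here is to show that no other trajectory does better than the polygons of section~\ref{sec:example}. A searcher could reflect from the wall, make short excursions, or exploit a degenerate family of shortest paths. Appendix~\ref{app:upper} rules out these possibilities.

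\section{Discussion}\label{sec:discussion}

We found the finite speed counterpart of the universal formula \eqref{eq:diff} for run and tumble search in general smooth domains. For $\ln N<\Lambda$, the fastest FPT is determined by the length $L$. For $\ln N>\Lambda$, it is close to $L/v$, and the delay is determined by the curvature integral $K$. The exponential gain from adding searchers found in \cite{pdmp,gmo} thus requires a straight path to the target. Behind a smooth obstacle, the gain is logarithmic, as it is for diffusion.

Several problems remain. When $K>0$ and $d\in\{2,3\}$, our theorems give the delay to leading order except in the window $\ln N\sim\Lambda$, where they show only that it is $o(L/v)$. We have not determined the fluctuations of $T_N$. We also give no error bounds, and the iterated logarithm suggests that the convergence in \eqref{eq:fixed} is very slow. Finally, \eqref{eq:diff} allows a space-dependent diffusivity and a drift, whereas we have taken $v$ and $\lambda$ constant in space and the tumbles isotropic.

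\appendix

\section{Preliminaries}\label{app:prelim}

In all proofs we use units with $L=v=1$, so that $\lambda=\Lambda\ge\Lambda_0$. Positive constants $c,C$ may change from line to line and do not depend on $N$, $n$, or $\lambda$. We write $f\asymp g$ if $cg\le f\le Cg$.

Fix a smooth function $y$ on $\R^d$ that is positive in $U$, negative outside $\overline U$, and equal to the signed distance to $\partial U$ in a collar of the wall. We choose $y$ with bounded derivatives, $|\nabla y|\le1$, and $\nabla y=0$ near $x_0$. Extend the normal by $\nu:=\nabla y$, and set
\begin{align*}
\kappa(x,u):=u\cdot\nabla^2y(x)\,u.
\end{align*}

We use the following regularity theorem \cite{ms,abb}. If $\beta$ is a shortest path between two points of $\overline U$, traversed at constant speed, then $\beta'$ is Lipschitz and, almost everywhere,
\begin{align}\label{eq:geo}
\beta''=-\mu_\beta\,\nu(\beta),\qquad\mu_\beta:=\kappa(\beta,\beta')\mathbf 1_{\{\beta\in\partial U\}}\ge0.
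\end{align}
Consequently, almost everywhere,
\begin{align}\label{eq:height}
(y(\beta))''=\kappa(\beta,\beta')\mathbf 1_{\{y(\beta)>0\}}.
\end{align}

Condition (T) has the following consequence.
\begin{itemize}
\item[(T$'$)] For each $z\in U_\target$ and all small $r$, there is a ball in $U\cap B(z,2r)$ of radius $cr$, at distance at least $cr$ from the wall, from any point of which a ray in a uniformly random direction meets the target within distance $r$, and no later than it meets the wall, with probability at least $c$.
\end{itemize}
In the first case of (T), take a ball inside the target. In the second, center the ball at $z'+c_0r\nu(z')/4$.

\begin{lemma}\label{lem:run}
During a run in the collar, $Y:=y(X)$ satisfies $Y''\ge\kappa(X,\omega)$ in the sense of distributions. Further, $\omega-(\omega\cdot\nu)\nu$ and $|\omega\cdot\nu|$ are Lipschitz in time, with a constant depending only on $U$.
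\end{lemma}

\begin{proof}
We have $Y'=\omega\cdot\nu(X)$, so $\dd Y'=\kappa(X,\omega)\,\dd t+\dd\sigma$. Let $P:=I-\nu\nu^\top$. Since $P\nu=0$, we have $\dd(P\omega)=\dot P\omega\,\dd t$, so $P\omega$ is Lipschitz. Finally, $(\omega\cdot\nu)^2=1-|P\omega|^2$ has derivative $2(\omega\cdot\nu)(P\omega\cdot\dot\nu)$, which is at most $C|\omega\cdot\nu|$ in absolute value. Hence $|\omega\cdot\nu|$ is Lipschitz.
\end{proof}

\begin{lemma}\label{lem:mean}
We have $\E[\tau]\le C\lambda$ for all $\lambda\ge\Lambda_0$.
\end{lemma}

\begin{proof}
There is $f\in C^\infty(\overline U)$ with $\Delta f=-1$ in $U\setminus U_\target$ and $\nu\cdot\nabla f=-1$ on $\partial U\setminus U_\target$. Indeed, by (T), the compatibility condition for this Neumann problem can be met by adding a smooth source supported in the target. Define
\begin{align*}
W(x,\omega):=f(x)+\lambda^{-1}\omega\cdot\nabla f(x)+\lambda^{-2}\,\omega\cdot\nabla^2f(x)\,\omega.
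\end{align*}
Free motion and tumbling give $W(X,\omega)$ the drift $\Delta f/(d\lambda)+O(\lambda^{-2})$. Before time $\tau$, the wall contributes $(-\lambda^{-1}+O(\lambda^{-2}))\,\dd\sigma$. Thus, for $\lambda$ above some $\lambda_1$, the process $W+t/(2d\lambda)$ is a supermartingale up to $\tau$. Since $W$ is uniformly bounded, $\E[\tau]\le C\lambda$.

Now let $\lambda\in[\Lambda_0,\lambda_1]$. The domain satisfies a uniform interior cone condition, and the points farther than $r$ from the wall form a connected set for small $r$. So every point of $\overline U$ is joined to a fixed ball from (T$'$) by at most $J$ segments in $U$, each of which tolerates a fixed error in length and direction. After any tumble, the target is therefore found within $J+1$ runs with probability at least $c$. Wald's identity gives $\E[\tau]\le(J+1)/(c\lambda)\le C\lambda$.
\end{proof}

\begin{lemma}\label{lem:moments}
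Let $Z\ge0$ have a law depending on $N$, and let $Z_{k,N}$ be the $k$th smallest of $N$ independent copies. Let $z_N>0$ satisfy $\E[Z]\le(\ln N)^Cz_N$. Suppose that for each $\eps\in(0,1)$ there is $\eta>0$ such that, for large $N$,
\begin{align}\label{eq:hyp1}
\P(Z\le(1+\eps)z_N)\ge N^{-1+\eta}.
\end{align}
Then $\limsup_N\E[(Z_{k,N}/z_N)^m]\le1$. The limit exists and equals $1$ if, with the same quantifiers,
\begin{align}\label{eq:hyp2}
\P(Z\le(1-\eps)z_N)\le N^{-1-\eta}.
\end{align}
\end{lemma}

\begin{proof}
Form $k$ disjoint groups of $N'=\lfloor N/k\rfloor$ copies. If $Z_{k,N}>t$, then all members of some group exceed $t$. For an integer $j>m$ and $t\ge(1+\eps)z_N$, \eqref{eq:hyp1} and Markov's inequality give
\begin{align*}
\P(Z_{k,N}>t)\le k\exp\big(-(N'-j)N^{-1+\eta}\big)\big((\ln N)^Cz_N/t\big)^j.
\end{align*}
The integral of this bound against $mt^{m-1}\dd t$ over $t\ge(1+\eps)z_N$ is $o(z_N^m)$, which proves the first claim. For the second, \eqref{eq:hyp2} gives $\P(Z_{k,N}\le(1-\eps)z_N)\le N^{-\eta}$.
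\end{proof}

\section{Proof of Theorem~\ref{thm:cross}}\label{app:cross}

The explicit formulas show that $h$ is strictly convex, that $1+h(q)-q>0$, and that $h(q)\sim q^2/d$ and $h'(q)\sim2q/d$ as $q\to0$. The function
\begin{align*}
R(q):=q-h(q)/h'(q)
\end{align*}
has derivative $hh''/(h')^2>0$. It satisfies $R(q)\sim q/2$ as $q\to0$, and both $R(q)$ and $h'(q)$ tend to $1$ as $q\to\infty$. The $q$-derivative of $(q-\rho)/h(q)$ has the sign of $\rho-R(q)$. Hence $\Theta(\rho)=1$ for $\rho\ge1$, and
\begin{align}\label{eq:param}
\Theta(\rho)=1/h'(q)\quad\text{if }\rho=R(q)<1.
\end{align}
This gives the properties of $\Theta$ stated in section~\ref{sec:cross}. For bounded $q$, we have $R\asymp q$, $h'\asymp q$, and $h\asymp q^2$.

Since $\Theta(\rho)\ge c/\rho$, Lemma~\ref{lem:mean} gives $\E[\tau]\le C\Theta(\rho)\ln N$. It remains to verify \eqref{eq:hyp1} and \eqref{eq:hyp2} for $Z=\tau$ and $z_N=\Theta(\rho)$.

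\subsection{Proof of \eqref{eq:hyp2}}

Choose $\rho_1<1$ with $(1-\eps)\Theta(\rho_1)<1$. If $\rho\ge\rho_1$, the probability in \eqref{eq:hyp2} is zero. Otherwise, let $R(q)=\rho$, so that $q$ is bounded, and write $h=h(q)$.

For any $\eps'>0$, there is $\psi\in C^\infty(\overline U)$ with
\begin{align*}
|\nabla\psi|\le1,\qquad\nu\cdot\nabla\psi=0\text{ on }\partial U,\qquad\psi(x_0)=0,\qquad\psi\ge1-\eps'\text{ on }U_\target.
\end{align*}
To construct it, extend the geodesic distance from $x_0$ by reflection across the wall, and mollify at a small scale $r$. The result has gradient at most $1+Cr$ on $\overline U$. Compose it with the map $x\mapsto x+(\phi(y)-y)\nu$, where $\phi$ is smooth, $\phi=0$ near $0$, $\phi(y)=y$ for $y\ge r$, and $0\le\phi'\le1+r$. This map is constant along normals near the wall, moves points by at most $r$, and has derivative of norm at most $1+Cr$. Dividing by $1+Cr$ and subtracting a constant gives $\psi$ when $r$ is small.

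Define
\begin{align*}
F(x,\omega):=e^{\lambda q\psi(x)}Q(x,\omega),\qquad Q(x,\omega):=\frac1{1+h-q\,\omega\cdot\nabla\psi(x)}\asymp1.
\end{align*}
Reflections do not change $F$, because $\nu\cdot\nabla\psi=0$ on the wall. The average of $Q$ over $\omega$ is an even convex function of $|\nabla\psi|$, so it is at most $1$ by \eqref{eq:disp}. The drift of $F(X,\omega)$, divided by $F$, is therefore at most
\begin{align*}
\lambda q\,\omega\cdot\nabla\psi+qQ\,\omega\cdot\nabla^2\psi\,\omega+\lambda(1/Q-1)\le\lambda h+C_{\eps'}q.
\end{align*}
Optional stopping yields
\begin{align*}
\ln\P(\tau\le t)\le C-\lambda q(1-\eps')+(\lambda h+C_{\eps'}q)t.
\end{align*}
Take $t=(1-\eps)\Theta(\rho)$. By \eqref{eq:param}, we have $\lambda(q-h\Theta)=\ln N$, $q\Theta\asymp1$, and $\lambda h\Theta\asymp\lambda q\asymp\ln N$. Hence
\begin{align*}
\ln\P(\tau\le t)\le-(1+c\eps-C\eps')\ln N+C_{\eps'},
\end{align*}
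where $c$ and $C$ do not depend on $\eps'$. Choosing $\eps'$ small proves \eqref{eq:hyp2}.

\subsection{Proof of \eqref{eq:hyp1}}

Fix a small $\eta>0$. Push a shortest path slightly into $U$ and approximate it by a polygon. Using (T), let the polygon end inside a ball of the target, or just beyond the wall after crossing a window orthogonally. We obtain a polygon of length $\ell\le1+\eta$ and a tolerance $r_0>0$ such that any curve that follows the polygon to its end within distance $r_0$ meets the target no later than it first meets the wall. We may therefore ignore the wall. Let the edges have lengths $\ell_j$ and directions $e_j$.

If $\rho>2$, follow each edge by a single run, with a fixed small tolerance in length and direction. This shows that $\P(\tau\le1+2\eta)\ge ce^{-\lambda(1+2\eta)}\ge cN^{-1/2-\eta}$, which suffices.

If $\rho\le2$, set $\rho':=(1-3\eta)\min\{\rho,1\}$ and let $R(q)=\rho'$. Then $q$ is bounded, $\lambda\to\infty$, and $\lambda q\asymp\ln N$. For the edge $j$, tilt the law of the duration $\xi$ and direction $\theta$ of a run by the factor
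\begin{align*}
\exp\big(\lambda\xi(q\,\theta\cdot e_j-h)\big),
\end{align*}
which has mean one by \eqref{eq:disp}. Under the tilted law and given $\theta$, the variable $\lambda\xi$ is exponential with rate $1+h-q\,\theta\cdot e_j\asymp1$. So $\lambda\xi$ has bounded second moment and a mean $\bar\xi\asymp1$. Differentiating \eqref{eq:disp} in $q$ shows that $\lambda\xi\theta$ has mean $\bar\xi h'(q)e_j$.

Use $\lceil\lambda\ell_j/(\bar\xi h'(q))\rceil$ tilted runs for the edge $j$. Their total displacement has mean $\ell_je_j+O(1/\lambda)$, and their total duration has mean $\ell_j/h'(q)+O(1/\lambda)$. Both have variance $O(1/(\lambda q))\to0$. By Kolmogorov's inequality, with tilted probability tending to one, the searcher follows the polygon within $o(1)$ and takes time $\ell\Theta(\rho')+o(1)$. On this event, the product of the tilting factors is
\begin{align*}
\exp\big(\lambda\ell(q-h/h')+o(\lambda q)\big)=\exp\big(\lambda\ell\rho'+o(\ln N)\big)\le N^{1-2\eta+o(1)}.
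\end{align*}
Hence $\P(\tau\le\ell\Theta(\rho')+o(1))\ge N^{-1+\eta}$ for large $N$. Since $\Theta$ is continuous and $\Theta(\rho)\sim d/(4\rho)$ at zero, a small $\eta$ ensures $\ell\Theta(\rho')\le(1+\eps/2)\Theta(\rho)$ for all $\rho\le2$. This proves \eqref{eq:hyp1}.\qed

\section{Proof of Theorem~\ref{thm:single}}

Set $\delta:=n^{-2}$, and call a trajectory \emph{fast} if $\tau\le1+\delta$.

\subsection{Upper bound on the probability}\label{app:upper}

Fix $K'\in(0,K_*)$. If $K=0$, take $K'=0$ and omit Step 3.

\medskip\noindent\textit{Step 1: A fast trajectory is close to a broken shortest path.}
Divide $[0,1]$ into blocks of equal length $b$, where $b$ is a small constant to be chosen. On each block $J$, let $\beta$ be a constant speed shortest path with the same endpoints as $X$, and let $\ell_J\le b$ be its length. Following $\beta$ up to time $1$ and then $X$ up to time $\tau$ leads to the target. Hence $\sum_J(b-\ell_J)\le\tau-1\le\delta$.

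Let $e:=X-\beta$ and $Y:=y(X)$. Integrating by parts and using \eqref{eq:geo},
\begin{align*}
\int_J|e'|^2+2\int_J\mu_\beta\,\nu(\beta)\cdot e=\int_J\big(|\omega|^2-|\beta'|^2\big)=b-\frac{\ell_J^2}{b}\le2(b-\ell_J).
\end{align*}
Where $\beta$ is on the wall, Taylor's formula gives $\nu(\beta)\cdot e\ge Y-C|e|^2$. At almost every such time $\beta'\cdot\nu(\beta)=0$, and so $|Y'|=|\omega\cdot\nu(X)|\le|e'|+C|e|$. Since $\int_J|e|^2\le b^2\int_J|e'|^2$, summing over blocks gives, for small $b$,
\begin{gather}
\int_0^1|\omega-\beta'|^2\le C\delta,\qquad\sup_{[0,1]}|X-\beta|\le C\sqrt\delta,\label{eq:close}\\
\int_{\{\beta\in\partial U\}}\Big(\frac12(Y')^2+\mu_\beta Y\Big)\le(1+C_1b)\delta,\label{eq:energy}
\end{gather}
where $C_1$ depends only on $U$. If $K>0$, we fix $b$ so that $(K')^2(1+C_1b)<K_*^2$.

\medskip\noindent\textit{Step 2: Good pieces.}
Fix $\eta\in(0,1)$. Divide the blocks further, into a total of $G\sim n^{1-\eta}$ cells of length $r:=1/G$. Cut the cells at the tumble times into \emph{pieces}. Call a piece \emph{good} if $|\omega-\beta'|\le r$ at some time in it. By \eqref{eq:close}, the other pieces have total length at most $C\delta/r^2=o(1)$.

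Let $u_j$ and $\nu_j$ be the values of $\beta'$ and $\nu(\beta)$ at the start of cell $j$, and let $u_j^*:=u_j-2(u_j\cdot\nu_j)\nu_j$. We claim that
\begin{align}\label{eq:caps}
\min\{|\omega-u_j|,|\omega-u_j^*|\}\le Cr\quad\text{throughout each good piece in cell }j,
\end{align}
and that the drawn direction obeys the same bound if the piece starts at a tumble. If the piece does not touch the wall, this holds because $\omega$ is constant and $\beta'$ is Lipschitz on blocks. If it touches the wall, then $\nu(X)=\nu_j+O(r)$ on the piece by \eqref{eq:close}. By Lemma~\ref{lem:run}, the tangential part of $\omega$ and the absolute value of its normal part vary by $O(r)$. This proves the claim.

\medskip\noindent\textit{Step 3: For large $n$, every fast trajectory has at least $K'n$ good pieces.}
Suppose this fails along a sequence of fast trajectories with $n\to\infty$. Along a subsequence, $X$ converges uniformly on $[0,1]$ to a $1$-Lipschitz path $\gamma$ from $x_0$ to the target. Necessarily $\gamma$ is a shortest path of unit speed. By \eqref{eq:close} and \eqref{eq:geo}, $\beta\to\gamma$ in $C^1$ on each block.

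By \eqref{eq:height}, $y(\gamma)$ is convex on each component of the open set $\{\kappa(\gamma,\gamma')>0\}$, so its zeros in that component form an interval. Hence, up to a countable set, $\{\gamma\in\partial U,\ \kappa(\gamma,\gamma')>0\}$ equals its interior $\mathcal C$, and
\begin{align*}
\int_{\mathcal C}\kappa(\gamma,\gamma')^{2/3}=\int_0^1|\gamma''|^{2/3}\ge K.
\end{align*}
Given $\eps\in(0,K)$, choose finitely many disjoint compact intervals $I_p\subset\mathcal C$, each interior to a block, and constants $a_p>0$ such that
\begin{align*}
\kappa(\gamma,\gamma')>a_p\text{ on }I_p,\qquad\sum_pa_p^{2/3}|I_p|\ge K-\eps.
\end{align*}

On a fixed neighborhood of $I_p$, we have $y(\beta)\to0$ uniformly and $\kappa(\beta,\beta')>a_p$ for large $n$. By \eqref{eq:height}, $y(\beta)$ is convex there, and on any interval of length $w$ without zeros it reaches the height $a_pw^2/8$. So it has zeros on both sides of a smaller fixed neighborhood of $I_p$, and by convexity it vanishes on that neighborhood.

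It follows that $\mu_\beta\ge a_p$ on $I_p$, and that $u_j^*=u_j$ for every cell meeting $I_p$. By \eqref{eq:caps}, $\omega-\gamma'\to0$ uniformly on the good pieces meeting $I_p$. Lemma~\ref{lem:run} then gives $Y''\ge a_p$ on the intersection $I$ of any good piece with $I_p$.

Let $s_0$ minimize $Y$ on the closure of $I$. Since $Y\ge0$, we have $|Y'(s)|\ge a_p|s-s_0|$ and $Y(s)\ge a_p(s-s_0)^2/2$ on $I$. Therefore,
\begin{align}\label{eq:twelfth}
\int_I\Big(\frac12(Y')^2+a_pY\Big)\ge a_p^2\int_I(s-s_0)^2\,\dd s\ge\frac{a_p^2|I|^3}{12}.
\end{align}
Let $M$ be the number of these intersections. For large $n$, a piece meets at most one $I_p$, so there are at least $M$ good pieces. The good pieces cover all but $o(1)$ of each $I_p$. H\"older's inequality, \eqref{eq:twelfth}, and \eqref{eq:energy} give
\begin{align*}
(K-\eps-o(1))^3\le\Big(\sum_Ia_p^{2/3}|I|\Big)^3\le M^2\sum_Ia_p^2|I|^3\le12M^2(1+C_1b)\,n^{-2}.
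\end{align*}
By our choice of $b$, this forces $M\ge K'n$ if $\eps$ is small and $n$ is large, which is a contradiction.

\medskip\noindent\textit{Step 4: The cost of the good pieces.}
The vectors $u_j,u_j^*$ depend on the trajectory, so we round them to the lattice $r\mathbb Z^d$. This produces a deterministic family of at most $(C/r)^{2dG}=e^{o(n)}$ lists $(A_1,\dots,A_G)$, where each $A_j$ is a union of two spherical caps and has measure at most $Cr^{d-1}$. For every fast trajectory, some list is such that each $A_j$ contains all the directions described in and after \eqref{eq:caps}.

Fix a list. Call a tumble in cell $j$ \emph{aligned} if its drawn direction lies in $A_j$. Call a piece \emph{marked} if it starts at an aligned tumble or at the start of a cell. Let $\mathcal N$ be the number of aligned tumbles in $(0,1]$, and let $S$ be the total length of the marked pieces. By Steps 2 and 3, every fast trajectory satisfies, for some list,
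\begin{align}\label{eq:event}
\mathcal N\ge K'n-G,\qquad S\ge1-o(1).
\end{align}

Let $\mathcal N'$ count the tumbles that are not aligned and that end a marked piece. Then $\mathcal N'\le\mathcal N+G$. As processes in time, $\mathcal N$ and $\mathcal N'$ never jump together. The intensity of $\mathcal N$ is at most $C\lambda r^{d-1}$, and that of $\mathcal N'$ is at least $\lambda(1-Cr^{d-1})$ during marked pieces. The exponential supermartingale for counting processes gives, for $\alpha\ge1\ge\alpha'>0$,
\begin{align*}
\E\Big[\alpha^{\mathcal N}(\alpha')^{\mathcal N'}\exp\big(-C\alpha\lambda r^{d-1}+(1-\alpha')(1-Cr^{d-1})\lambda S\big)\Big]\le1.
\end{align*}
Take $\alpha=n/(\lambda r^{d-1})$ and $\alpha'=1/\ln n$. Since $\lambda\le C_0n\ln n$, we have $\alpha\alpha'\to\infty$. On the event \eqref{eq:event}, the random variable in the expectation is thus at least $\exp(\lambda+K'n\ln\alpha-o(n\ln n))$. Markov's inequality and a union bound over the lists yield
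\begin{align*}
-\ln\P(\tau\le1+\delta)\ge\lambda+K'n\Big(\ln\frac{n^d}{\lambda}-(d-1)\eta\ln n\Big)-o(n\ln n).
\end{align*}
Letting $\eta\to0$ and $K'\to K_*$ proves one half of Theorem~\ref{thm:single}.

\subsection{Lower bound on the probability}\label{app:lower}

Fix $K'>K_*$. We construct a family of fast polygons with about $K'n$ edges.

\medskip\noindent\textit{Step 1: The construction.}
Choose a shortest path $\gamma$ with $\int_0^1|\gamma''|^{2/3}$ close to $K$. The function $\mu:=\max\{\kappa(\gamma,\gamma'),0\}\mathbf 1_{\{\gamma\in\partial U\}}$ is upper semicontinuous and equals $|\gamma''|$ almost everywhere. We can therefore choose a smooth $a>\mu$ on $[0,1]$ such that $A:=\int_0^1a^{2/3}$ satisfies $A^3<12(K')^2$. Note that $\min(a-\mu)>0$. Define the spacing and the lift by
\begin{align*}
w:=\frac{A}{K'}\,a^{-2/3},\qquad g:=\frac{aw^2}{8}=\frac{A^2a^{-1/3}}{8(K')^2}.
\end{align*}
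Increasing $a$ on a tiny neighborhood of $s=1$ makes $g(1)$ as small as we like while barely changing $A$. So we may assume that
\begin{align}\label{eq:margin}
\frac{A^3}{12(K')^2}+2g(1)<1.
\end{align}

Let $M:=\lceil K'n\rceil$. Since $\int_0^11/w=K'$, there are points $0=\bar s_0<\dots<\bar s_M=1$ such that the integral of $1/w$ between consecutive points is $K'/M$. Let $\Gamma:=\gamma+\delta g\,\nu(\gamma)$, so that $\Gamma(0)=x_0$. For a small $\eps>0$ and $1\le i<M$, define
\begin{align*}
B_i:=\{\Gamma(s)+u:\ |s-\bar s_i|\le\eps/n,\ |u|\le\eps\delta\},\qquad B_M:=B(\Gamma(1),\eps\delta).
\end{align*}
Slicing orthogonally to $\gamma'(\bar s_i)$ shows that $|B_i|\ge c_\eps n^{1-2d}$ for $i<M$.

Take any $p_i\in B_i$, with corresponding parameters $s_i$, where $s_0=0$, $s_M=1$, and $p_0=x_0$. Let $\PP$ and $\bar\gamma$ be the piecewise linear paths taking the values $p_i$ and $\gamma(s_i)$ at $s_i$, and set $\zeta:=\PP-\bar\gamma$. Write $\mathcal E$ for any term that is $O(\eps)+o(1)$, uniformly in the choice of the $p_i$. For $s\in[s_{i-1},s_i]$, we have
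\begin{align*}
n(s_i-s_{i-1})=w(s)+\mathcal E,\qquad\zeta(s)=\delta\big(g(s)\nu(\gamma(s))+\mathcal E\big),\qquad n\zeta'(s)=\mathcal E.
\end{align*}

\medskip\noindent\textit{Step 2: The polygon avoids the wall.}
On $[s_{i-1},s_i]$, the function $\bar\gamma-\gamma$ vanishes at the endpoints and has second derivative of norm at most $\mu$. Hence $|\bar\gamma-\gamma|\le(s_i-s_{i-1})^2\sup\mu/8$, where the supremum is over this interval. If $\gamma(s)$ is in the collar, then Taylor's formula gives
\begin{align*}
y(\PP(s))\ge\delta\Big(g(s)-\frac{w(s)^2}{8}\sup\mu+\mathcal E\Big)\ge\delta\Big(\frac{w(s)^2}{8}\min(a-\mu)+\mathcal E\Big)\ge c\delta
\end{align*}
for small $\eps$ and large $n$. If $\gamma(s)$ is outside the collar, then $y(\PP(s))\ge c$.

\medskip\noindent\textit{Step 3: The polygon is short.}
On each interval $[s_{i-1},s_i]$, $\bar\gamma'$ is the average of $\gamma'$ and $\zeta'$ is constant. Using $|\PP'|\le(1+|\PP'|^2)/2$, integration by parts, and \eqref{eq:geo},
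\begin{align*}
\textup{length}(\PP)\le1-\frac12\int_0^1|\gamma'-\bar\gamma'|^2+\gamma'(1)\cdot\zeta(1)+\int_0^1\mu\,\nu(\gamma)\cdot\zeta+\frac12\int_0^1|\zeta'|^2.
\end{align*}
Further,
\begin{align*}
\int_0^1|\gamma'-\bar\gamma'|^2=\delta\Big(\frac1{12}\int_0^1\mu^2w^2+\mathcal E\Big).
\end{align*}
This is a direct computation when $\gamma''$ is continuous. It extends to bounded $\gamma''$ by approximation, because the linear maps $\gamma''\mapsto n(\gamma'-\bar\gamma')$ are uniformly bounded on $L^2$. Since $0\le\mu\le a$, we have
\begin{align*}
\mu g-\frac{\mu^2w^2}{24}=\frac{(3a\mu-\mu^2)w^2}{24}\le\frac{a^2w^2}{12}.
\end{align*}
The right side integrates to $A^3/(12(K')^2)$, and so
\begin{align}\label{eq:length}
\textup{length}(\PP)\le1+\delta\Big(\frac{A^3}{12(K')^2}+g(1)+\mathcal E\Big).
\end{align}

From $p_M$, make one run into the ball given by (T$'$) with $z=\gamma(1)$ and $r=\eps\delta$, and a last run to the target. The first of these has length at most $\delta(g(1)+3\eps)$. It stays in $U$, because $y\ge c_\eps\delta$ at both of its ends and $y$ is affine along it up to $O(\delta^2)$. The last run takes time at most $\eps\delta$. By \eqref{eq:margin} and \eqref{eq:length}, the whole trajectory is fast if $\eps$ is small and $n$ is large.

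\medskip\noindent\textit{Step 4: The probability.}
If the segment from $p$ to $p'$ lies in $U$, then the density for a run from $p$ to follow it and end at $p'$ is
\begin{align*}
\frac{\lambda e^{-\lambda|p'-p|}}{|\mathbb S^{d-1}|\,|p'-p|^{d-1}}.
\end{align*}
Each edge of $\PP$ has length at most $C/n$, and the total length is at most $1+\delta$. The last two runs succeed with probability at least $n^{-C}$. Integrating over $B_1\times\dots\times B_M$ gives
\begin{align*}
\P(\tau\le1+\delta)\ge n^{-C}\big(c_\eps\lambda\,n^{d-1}n^{1-2d}\big)^Me^{-\lambda(1+\delta)}.
\end{align*}
Thus $-\ln\P(\tau\le1+\delta)\le\lambda+K'n\ln(n^d/\lambda)+O(n)$. Letting $K'\to K_*$ completes the proof.\qed

\end{document}
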